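\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\Nc}{N_{\rm c}}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\mE}{m_{\rm E}}
\newcommand{\gE}{g_{\rm E}}
\newcommand{\gB}{g_{\rm B}}
\newcommand{\nF}{n_{\rm F}}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\fF}{f_{\rm F}}
\newcommand{\fB}{f_{\rm B}}
\newcommand{\km}{k_{\rm min}}
\newcommand{\sige}{\sigma_{\rm e}}
\newcommand{\sigo}{\sigma_{\rm o}}
\newcommand{\rmO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Tint}[1]{\sum\hspace{-1.3em}\int_{#1}}

\begin{document}

\begin{center}
{\Large\bf Massive vector current correlator in thermal QCD beyond NLO}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The imaginary-time correlator of the spatial vector current, from which
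heavy quark diffusion and quarkonium properties are extracted on the lattice,
is known up to $\rmO(g^2)$. We determine all terms of its weak-coupling
expansion that are non-analytic in $g^2$, up to and including
$\rmO(g^6\ln g)$, for general quark mass and time separation. The terms of
$\rmO(g^3)$ and $\rmO(g^4\ln g)$ are given by a one-dimensional integral,
elementary in the massless limit, and reduce the truncation error from
$\rmO(g^3)$ to $\rmO(g^4)$. Those of $\rmO(g^5)$ and $\rmO(g^6\ln g)$ require
the 2-loop correlator in a colour background, which we evaluate. This also
extends the NLO result to finite quark density. Non-perturbative effects
first appear at $\rmO(g^7)$. The analytic 3-loop term of $\rmO(g^4)$ is not
computed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The spectral function of the vector current describes flavour diffusion,
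quarkonium dissociation and dilepton production in a hot QCD plasma. Lattice
simulations access it through an imaginary-time correlator, $G_{ii}(\tau)$,
which has been measured for light quarks at the percent level~\cite{ding1},
and also for charm and bottom~\cite{ding2}. This correlator depends only
weakly on the spectral features of interest, so an accurate perturbative
reference is needed for interpreting the data.

For a general quark mass $M$, the reference is the next-to-leading order
(NLO, $\rmO(g^2)$) result of Burnier and Laine~\cite{BL}. It has been
extended to the scalar channel~\cite{scalar} and to the spectral
function~\cite{spectral}. For massless quarks, NLO results exist also at
non-zero momentum and density~\cite{massless}. Higher orders are available for
the vacuum part (cf.\ ref.~\cite{cond}) and for spectral functions near the
light cone~\cite{GM}, and large frequencies can be treated with the operator
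product expansion~\cite{ope}. To our knowledge, however, the thermal
correlator at $\tau T\sim1$ has not been determined beyond $\rmO(g^2)$, even
for $M=0$.

Although the NLO correlator is infrared finite, Debye screening corrects it
already at $\rmO(g^3)$. The purpose of this paper is to compute this term, as
well as those of $\rmO(g^4\ln g)$, $\rmO(g^5)$ and $\rmO(g^6\ln g)$.

The method is dimensional reduction~\cite{dr,BN}. The closest earlier
applications concern static observables, namely the Polyakov
loop~\cite{pol,berwein} and massless quark-number
susceptibilities~\cite{av}. From these works we borrow the idea of obtaining
soft contributions as derivatives of the pressure of the effective theory.
An influence of an $A_0^2$ condensate on dilepton rates was modelled in
ref.~\cite{zahed}, and the leading-order rate in a constant $A_0$ was studied
in ref.~\cite{semi}. What we add are the $\tau$-dependent matching
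coefficients, one of them at 2-loop level, that are needed for a systematic
expansion.

The presentation is organized as follows. The effective theory and the Wick
contractions are set up in sec.~\ref{se:obs}. The leading correction is
discussed in sec.~\ref{se:qual}, and the full result is given and
crosschecked in sec.~\ref{se:res}. Sec.~\ref{se:transport} concerns the
transport peak, and sec.~\ref{se:concl} concludes. The Matsubara sums, the
renormalization, a gradient expansion and an infrared check are worked out in
appendices~A--D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Observables and methods}
\label{se:obs}

\subsection{Basic definitions}

With the conventions of ref.~\cite{BL}, we consider
\begin{equation}
 G_{ii}(\tau)\equiv\sum_i\int_{\bf x}\bigl\langle
 (\bar\psi\gamma_i\psi)(\tau,{\bf x})\,(\bar\psi\gamma_i\psi)(0,{\bf 0})
 \bigr\rangle_T\;,\qquad 0<\tau<\beta\equiv\frac1T\;,
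\end{equation}
where the Dirac matrices are Minkowskian, and $G_{\rm V}\equiv G_{00}-G_{ii}$.
The flavour $\psi$ has pole mass $M$ and is quenched, and the plasma contains
$\Nf$ massless flavours (for a dynamical $\psi$ see sec.~\ref{ss:master}).
We expand in the $\overline{\rm MS}$ coupling $g=g(\bar\mu)$ at fixed $M/T$
and $\tau T$. The spacetime dimension is $D=4-2\epsilon$,
$C_F=(\Nc^2-1)/(2\Nc)$, $\int_p=\int{\rm d}^3{\bf p}/(2\pi)^3$, and $\nF,\nB$
are the Fermi and Bose distributions. We abbreviate
\begin{equation}
 E\equiv\sqrt{p^2+M^2}\;,\quad E_r\equiv\sqrt{r^2+M^2}\;,\quad
 h\equiv2+\frac{M^2}{E^2}\;,\quad L\equiv\ln\frac{E+p}{E-p}\;.
\end{equation}

The Fourier coefficients $\tilde G(q)$, $q\in2\pi T\mathbb{Z}$, obey two Ward
identities,
\begin{equation}
 \tilde G_{ii}(q\neq0)=-\tilde G_{\rm V}(q)\;,\qquad \tilde G_{ii}(0)=0\;.
 \label{ward}
\end{equation}
The first expresses flavour conservation. The second holds in dimensional
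regularization because a constant vector potential is removed by a shift of
the quark momenta. Both remain valid in a static gluon background.

At leading order (LO), with a chemical potential $\mu$,
\begin{equation}
 G^{\rm LO}_{ii}(\tau;\mu)=2\Nc\int_p\Bigl\{h\,\D(\tau;\mu)
 -\frac{p^2T}{E^2}\sum_{s=\pm}\nF'(E-s\mu)\Bigr\}\;,\quad
 \D(\tau;\mu)\equiv\frac{\cosh[E(\beta-2\tau)]}{\cosh\beta E+\cosh\beta\mu}\;.
 \label{LO}
\end{equation}
The first term comes from quark-antiquark pairs. The second, constant one is
the area under the transport peak.

\subsection{Dimensional reduction}

Couple the current to a homogeneous source $\phi_i(\tau)$. Then
\begin{equation}
 G_{ii}(\tau)=\delta_\tau\,\frac{\ln\mathcal{Z}}{V}\;,\qquad
 \delta_\tau\equiv\sum_i
 \frac{\delta^2}{\delta\phi_i(\tau)\,\delta\phi_i(0)}\bigg|_{\phi=0}\;.
\end{equation}
The source couples only to quarks, whose Matsubara frequencies are at least
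$\pi T$. Integrating out the quarks and the non-static gluons therefore gives
the usual local three-dimensional theory, EQCD, with coefficients that are
functionals of $\phi$.

No term is linear in $\phi$. Indeed, static fields could couple linearly only
to the zero mode of $\phi$, and this is a pure gauge. Thus $G_{ii}$ equals a
``hard'' power series in $g^2$ plus the expectation value of a {\em single}
local operator. The operator is gauge and rotationally invariant, and time
reflection makes it even in $A_0$. In four-dimensional normalization, with
$\gB$ the bare coupling, we write it as
\begin{equation}
 -\frac{\gB^2}{2\Nc}\Bigl\{\bigl[W_1(\tau)+g^2W_2(\tau)\bigr]\Tr A_0^2
 +W_{\rm E}(\tau)\Tr[D_i,A_0]^2
 +\tfrac12W_{\rm B}(\tau)\Tr F_{ij}^2\Bigr\}+\ldots\;.
 \label{op}
\end{equation}
Here $W_1,W_{\rm E},W_{\rm B}$ are 1-loop coefficients and $W_2$ is a 2-loop
coefficient. A static field counts as $(\mE T)^{1/2}$ and a gradient as
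$\mE\sim gT$. So $W_1$ enters at $\rmO(g^3)$, and the others no earlier than
$\rmO(g^5)$. Operators quartic in $A_0$ start at $\rmO(g^6)$, where they
factorize into 1-loop integrals and produce no logarithm. All other omitted
terms start at $\rmO(g^7)$, up to logarithms.

The operators in eq.~\eqref{op} are those of the effective action itself,
\begin{equation}
 \beta\int_{\bf x}\Bigl\{\Pi_{\rm E}\Tr A_0^2
 +(1+\gB^2\Pi'_{\rm E})\Tr[D_i,A_0]^2
 +\tfrac12(1+\gB^2\Pi'_{\rm T})\Tr F_{ij}^2+\ldots\Bigr\}\;.
\end{equation}
Their insertion hence amounts to a variation of
$\mE^2=\Pi_{\rm E}/(1+\gB^2\Pi'_{\rm E})$ and
$\gE^2=\gB^2T/(1+\gB^2\Pi'_{\rm T})$. We use the background Feynman gauge,
for which these quantities are given in ref.~\cite{LS}. With
$\ell\equiv\frac{22\Nc-4\Nf}{3}\ln\frac{\bar\mu e^{\gamma_{\rm E}}}{4\pi T}
-\frac83\Nf\ln2$, and up to relative corrections of $\rmO(g^4)$,
\begin{align}
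 \mE^2&=g^2T^2\Bigl(\frac{\Nc}{3}+\frac{\Nf}{6}\Bigr)
 \Bigl[1+\frac{g^2}{(4\pi)^2}\Bigl(\ell+\frac{5\Nc+2\Nf}{3}\Bigr)\Bigr]
 -\frac{g^4T^2C_F\Nf}{(4\pi)^2}\;,\\
 \gE^2&=g^2T\Bigl[1+\frac{g^2}{(4\pi)^2}\Bigl(\ell+\frac{\Nc}{3}\Bigr)\Bigr]\;,\\
 \frac{\gB^2}{1+\gB^2\Pi'_{\rm E}}&=g^2\Bigl[1+\frac{g^2\zeta}{(4\pi)^2}\Bigr]\;,
 \qquad \zeta\equiv\ell+\frac{2\Nf-\Nc}{3}\;.
\end{align}
It follows that
\begin{equation}
 \delta_\tau\mE^2=\frac{g^2T}{2\Nc}\,W\;,\quad
 \delta_\tau\gE^2=-\frac{g^4T^2}{2\Nc}\,W_{\rm B}\;,\quad
 W\equiv\Bigl[1+\frac{g^2\zeta}{(4\pi)^2}\Bigr]W_1+g^2W_2-\mE^2W_{\rm E}\;.
 \label{var}
\end{equation}
These variations act on the EQCD partition function~\cite{BN},
\begin{equation}
 \frac{\ln\mathcal{Z}_{\rm EQCD}}{(\Nc^2-1)V}=\frac{\mE^3}{12\pi}
 -\frac{\Nc\,\gE^2\mE^2}{(4\pi)^2}
 \Bigl(\frac1{4\epsilon}+\frac34+\ln\frac{\bar\mu}{2\mE}\Bigr)
 -\frac{2c_3\Nc^2\gE^4\mE}{(4\pi)^3}+\ldots\;,
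 \label{pM}
\end{equation}
where $c_3\equiv\frac{89}{48}+\frac{\pi^2}{12}-\frac{11}{12}\ln2$. The next
terms involve the quartic couplings, or have the forms $\gE^6$,
$\gE^6\ln\mE$ and $\gE^6\ln\gE^2$. Since $\delta_\tau\ln\mE=\rmO(1)$ and
$\delta_\tau\ln\gE^2=\rmO(g^2)$, their variations are at most of $\rmO(g^6)$,
without a logarithm.

\subsection{Wick contractions in a colour background}

For $W_1$ and $W_2$ it suffices to take $A_0$ constant and diagonal. A quark
of colour $j$ then feels a chemical potential $\mu_j=ig(A_0)_{jj}$, with
$\sum_j\mu_j=0$ and $\sum_j\mu_j^2=-g^2\Tr A_0^2$. At 1-loop level the
correlator is $\sum_jG^{\rm LO}_{ii}(\tau;\mu_j)/\Nc$, so that
\begin{equation}
 W_1(\tau)=\partial_\mu^2\,G^{\rm LO}_{ii}(\tau;\mu)\big|_{\mu=0}\;.
 \label{W1def}
\end{equation}

At 2-loop level a quark with momentum $P$ and chemical potential $\mu_1$
turns into one with $R=P-K$ and $\mu_2$. The gluon carries $K$ and
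$\nu\equiv\mu_1-\mu_2$. By the Fierz identity the correlator has the form
\begin{equation}
 2g^2\sum_{j,l}\Bigl(1-\frac{\delta_{jl}}{\Nc}\Bigr)\F(\tau;\mu_j,\mu_l)\;.
 \label{fierz}
\end{equation}
(The graph in which a non-static gluon joins two quark loops is quartic in
$A_0$, because eq.~\eqref{LO} is even in $\mu$.) Expanding to second order,
\begin{equation}
 W_2=2\bigl[\Nc^2(\partial_{\mu_1}^2+\partial_{\mu_2}^2)
 -(\partial_{\mu_1}+\partial_{\mu_2})^2\bigr]\F\,\Big|_{\mu_1=\mu_2=0}\;.
 \label{W2def}
\end{equation}
Throughout, $\F$ is understood to be symmetrized under
$\mu_1\leftrightarrow\mu_2$ and under $(\mu_1,\mu_2)\to-(\mu_1,\mu_2)$. The
latter operation is equivalent to $q\to-q$. Neither affects
eq.~\eqref{W2def}.

Let $Q=(q,{\bf 0})$, $\Delta_P=P^2+M^2$, $\eta=D-2$, $u=4M^2-\eta Q^2$, and
\begin{equation}
 a=\Delta_P\;,\quad a'=\Delta_{P-Q}\;,\quad b=\Delta_R\;,\quad
 b'=\Delta_{R-Q}\;,\quad \kappa=K^2\;.
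\end{equation}
All scalar products can be expressed through these; in particular
$2K\cdot Q=a-a'-b+b'$. For $q\ne0$ the Dirac traces of the self-energy, vertex
and counterterm graphs give
\begin{align}
 -\tilde\F(q)={}&\Tint{P,R}\biggl\{\frac{\eta^2}{\kappa a'b}
 +\frac{[\eta(b-\kappa)+4M^2](\eta a'+u)}{\kappa a^2a'b}
 -\frac{8M^2+2\eta^2K\cdot Q}{\kappa aa'b}
 +\frac{\mathcal{N}}{\kappa aa'bb'}\biggr\}\nonumber\\
 &+\delta_M\,\Tint{P}\biggl\{\frac{\eta a'+u}{a^2a'}-\frac{2}{aa'}\biggr\}\;,
 \label{wick}\\
 \mathcal{N}={}&-\eta(aa'+bb'+ab+a'b')-\tfrac12\eta(D-4)(ab'+a'b)
 \nonumber\\
 &+(a+a'+b+b')\bigl[\eta(\kappa+Q^2)-2M^2\bigr]-\eta(\kappa^2+Q^4)
 \nonumber\\
 &-\tfrac12\eta(8-D)\kappa Q^2-2(D-4)M^2(\kappa+Q^2)+8M^4\;.
\end{align}
The fermionic Matsubara frequencies of $P$ and $R$ are shifted by $i\mu_1$ and
$i\mu_2$, and $g^2C_F\delta_M$ is the counterterm for $M^2$. At
$\mu_1=\mu_2=0$ this reduces, after relabellings, to eqs.~(2.12), (2.13) of
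ref.~\cite{BL}.

The gluon zero mode contributes to $\F$ a term $T\int_kY/(k^2-\nu^2)$. The
function $Y({\bf k};\mu_1,\mu_2)$ contains only quark propagators and is
analytic at the origin. There the gluon acts as a constant field, so that
eq.~\eqref{W1def} implies
\begin{equation}
 Y({\bf 0};0,0)=-\frac{W_1}{8\Nc}\;.
 \label{zero}
\end{equation}
The only infrared singularity in eq.~\eqref{W2def} is therefore the power
divergence $\int_k1/k^4$, which dimensional regularization discards. We may
equivalently impose $k>\km$ and subtract the term proportional to $1/\km$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Leading correction and qualitative pattern}
\label{se:qual}

Keeping only $W_1$ in eqs.~\eqref{var}, \eqref{pM}, we obtain
\begin{equation}
 G_{ii}=G_{ii}^{\rm LO}+G_{ii}^{\rm NLO}+g^2C_FT\,W_1(\tau)
 \biggl[\frac{\mE}{8\pi}+\frac{g^2\Nc T}{(4\pi)^2}\ln\frac{\mE}{T}\biggr]
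 +\rmO(g^4)\;,
 \label{g3}
\end{equation}
where $G_{ii}^{\rm NLO}$ is the result of ref.~\cite{BL}. Given that
$\partial_\mu^2\D=2\beta\nF'(E)\,\D$ at $\mu=0$,
\begin{equation}
 W_1(\tau)=4\Nc\int_p\biggl[\Bigl(2+\frac{M^2}{E^2}\Bigr)\beta\,\nF'(E)\,
 \D(\tau;0)-\frac{p^2}{E^2}\,T\,\nF'''(E)\biggr]\;.
 \label{W1}
\end{equation}

The shape of the correction is similar for all masses. We have
$\beta\nF'\int_0^\beta{\rm d}\tau\,\D=-\nF''/E$, and a partial integration
gives $\int_pp^2\nF'''/E^2=-\int_ph\,\nF''/E$. Hence
\begin{equation}
 \int_0^\beta{\rm d}\tau\,W_1(\tau)=0\;,
 \label{sumrule}
\end{equation}
in accordance with eq.~\eqref{ward}. The first term of eq.~\eqref{W1} is
negative, strictly concave and symmetric about $\beta/2$. Consequently the
constant term is positive, and $W_1$ is negative at small $\tau$, positive at
$\tau=\beta/2$, and has exactly one zero in between.

For $M=0$ let $\xi\equiv1-2\tau T$. The integral
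$\int_0^\infty{\rm d}y\,\cosh(2\xi y)/\cosh^4y=\frac23\Gamma(2+\xi)\Gamma(2-\xi)$,
differentiated twice, yields
\begin{equation}
 W_1(\tau)\Big|_{M=0}=\frac{2\Nc T}{\pi^2}\biggl\{1-\frac13\,
 \frac{{\rm d}^2}{{\rm d}\xi^2}\,\frac{\pi\xi(1-\xi^2)}{\sin\pi\xi}\biggr\}\;.
\end{equation}
At $\tau=\beta/2$ the free massless correlator equals $\Nc T^3$, and the
relative correction of $\rmO(g^3)$ is
\begin{equation}
 \frac{15-\pi^2}{36\pi^3}\,\frac{g^2C_F\,\mE}{T}\;.
 \label{mid}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results up to $\rmO(g^6\ln g)$}
\label{se:res}

\subsection{Vector current correlator}
\label{ss:master}

Applying the complete variations of eq.~\eqref{var} to eq.~\eqref{pM} gives
the main result,
\begin{align}
 G_{ii}(\tau)={}&G_{ii}^{\rm LO}(\tau)+G_{ii}^{\rm NLO}(\tau)+g^4H(\tau)
 \nonumber\\
 &+g^2C_FT\,W(\tau)\biggl[\frac{\mE}{8\pi}
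 +\frac{\Nc\,\gE^2}{(4\pi)^2}\ln\frac{\mE}{T}
 -\frac{c_3\Nc^2\gE^4}{(4\pi)^3\mE}\biggr]\nonumber\\
 &-\frac{g^4C_F\Nc T^2\mE^2}{(4\pi)^2}\,W_{\rm B}(\tau)\ln\frac{\mE}{T}
 +\rmO(g^6)\;.
 \label{main}
\end{align}
The function $H$ is independent of $g$. It consists of the hard 3-loop graphs
and the non-logarithmic $\rmO(g^4)$ terms from eq.~\eqref{pM}, whose poles
cancel each other. We do not compute it. The remaining ingredients are given
in secs.~\ref{ss:W2} and \ref{ss:grad}.

The colour-magnetic scale enters through three-dimensional Yang-Mills theory,
whose coupling is $1/g_{\rm M}^2=1/\gE^2+\Nc/(48\pi\mE)+\ldots$ (cf.\
ref.~\cite{LS}). Varying this coupling contributes
\begin{equation}
 \frac{g^4T^2\,W_1(\tau)}{768\pi\,\mE^3}\,
 \langle F^a_{ij}F^a_{ij}\rangle_{\rm 3d}\;,\qquad
 \langle F^a_{ij}F^a_{ij}\rangle_{\rm 3d}\sim g_{\rm M}^6\;.
\end{equation}
The first non-perturbative term is thus of $\rmO(g^7)$, as for the Polyakov
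loop~\cite{berwein}. Its dependence on $\tau$ and $M$ is that of $W_1$.

If $\psi$ is dynamical, the four functions $W_1,W_2,W_{\rm E},W_{\rm B}$ are
unchanged, since each contains a single quark loop. One then includes $\psi$
in $H$ and in $\mE^2$, $\gE^2$ and $\zeta$ (for massive quarks see
ref.~\cite{LSS}).

\subsection{2-loop coefficient}
\label{ss:W2}

Eq.~\eqref{wick} is evaluated in appendices A and B, with the result
$\F=\F_{\rm real}+\F_{\rm virt}+\F_{\rm const}$. All integrals over the gluon
momentum below are restricted to $k>\km$. According to eqs.~\eqref{W2def} and
\eqref{zero},
\begin{equation}
 W_2=\lim_{\km\to0}\biggl\{2\bigl[\Nc^2(\partial_{\mu_1}^2+\partial_{\mu_2}^2)
 -(\partial_{\mu_1}+\partial_{\mu_2})^2\bigr]\F\,\Big|_{\mu_1=\mu_2=0}
 +\frac{\Nc T\,W_1}{2\pi^2\km}\biggr\}\;.
 \label{W2}
\end{equation}
We assume $M>0$. The limit $M\to0$ of the sum exists, because fermions have
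no zero modes, but it cannot be taken term by term.

Define $\fF\equiv1-\nF$ and $\fB\equiv1+\nB$ for arguments of either sign.
With ${\bf r}={\bf p}-{\bf k}$, $\omega\equiv x+y+w$ and
$\Gamma\equiv w^2-(x-y)^2$, the three-particle part is
\begin{align}
 \F_{\rm real}&=\int_{p,k}\;\sum_{x=\pm E}\;\sum_{y=\pm E_r}\;\sum_{w=\pm k}
 \frac{\mathcal{R}}{xyw}\,\fF(x+\mu_1)\,\fF(y-\mu_2)\,\fB(w-\nu)\,
 e^{-\omega\tau}\;,\label{real}\\
 \mathcal{R}&=\frac1\Gamma\biggl[x^2+y^2+M^2\Bigl(1-\frac{2w}{\omega}\Bigr)
 -\frac{2M^2w^2}{\Gamma}\Bigl(1+\frac{2M^2}{\omega^2}\Bigr)\biggr]\;.
\end{align}
For the other two parts, in which $r$ is an independent variable, we introduce
\begin{align}
 \nB^\pm&\equiv\tfrac12[\nB(k-\nu)\pm\nB(k+\nu)]\;,\qquad
 \nF^\pm\equiv\tfrac12[\nF(E_r-\mu_2)\pm\nF(E_r+\mu_2)]\;,\\
 \Lambda_\pm&\equiv\ln\biggl|\frac{\pm EE_r-M^2+pr}{\pm EE_r-M^2-pr}\biggr|\;,\\
 \sige&\equiv\int_k\frac{2\nB^+}{k}+\int_r\frac{\nF^+}{E_r}
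 \biggl[2-\frac{M^2(\Lambda_++\Lambda_-)}{2pr}\biggr]\;,\label{sige}\\
 \sigo&\equiv\frac{M^2L}{p}\int_k\frac{\nB^-}{k^2}
 -\int_r\frac{\nF^-}{E_r}\,\frac{M^2(\Lambda_+-\Lambda_-)}{2pr}\;.\label{sigo}
\end{align}
The thermal energy shifts of a quark and an antiquark are
$g^2C_F(\sige\pm\sigo)/(2E)$. The two-particle part reads
\begin{align}
 \F_{\rm virt}={}&\int_p\biggl[\frac{h}{4E}
 \bigl(\sige\,\partial_E-\sigo\,\partial_{\mu_1}\bigr)
 +Z_0+Z_{\rm B}+Z_{\rm F}\biggr]\D(\tau;\mu_1)\;,\label{virt}\\
 Z_0={}&\frac1{8\pi^2}\biggl\{\Bigl(3+\frac{M^2}{E^2}\Bigr)\frac{pL}{E}
 +h\Bigl(\frac{EL}{p}-2-2\ln\frac{2\km}{M}\Bigr)\nonumber\\
 &\qquad+\frac{h(2E^2-M^2)}{pE}\Bigl[L\ln\frac{2\km}{M}+\frac{\pi^2}{2}
 -4\int_0^{L/2}\!{\rm d}t\;t\coth t\Bigr]\biggr\}\;,\label{Z0}\\
 Z_{\rm B}={}&\int_k\frac{\nB^+}{k}\biggl[\frac{p^2}{E^4}-\frac{L}{pE}
 +\frac{h}{k^2}\Bigl(1-\frac{(2E^2-M^2)L}{2pE}\Bigr)\biggr]\;,\label{ZB}\\
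 Z_{\rm F}={}&\mathbb{P}\!\int_r\frac{\nF^+}{E_r}\biggl\{\frac{p^2}{E^4}
 +\frac{5E^2+2M^2}{E^2(r^2-p^2)}\nonumber\\
 &\qquad-\sum_{s=\pm}\frac{\Lambda_s}{4prE^2}\biggl[2(M^2+E^2+sEE_r)
 -\frac{M^4}{E^2}+\frac{4E^4-M^4}{E(sE_r-E)}\biggr]\biggr\}\;,\label{ZF}
\end{align}
where $\mathbb{P}$ is a principal value. The constant part is
\begin{align}
 \F_{\rm const}={}&\frac T4\sum_{s=\pm}\int_p(\sige+s\,\sigo)
 \biggl[\frac{2h}{E^2}\,\nF'(E-s\mu_1)+\frac{p^2}{E^3}\,\nF''(E-s\mu_1)\biggr]
 \nonumber\\
 &+\frac{TM^2}{4}\sum_{s,t=\pm}\int_{p,r}
 \frac{\nF'(E-s\mu_1)\,\nF'(E_r-t\mu_2)}{E^2E_r^2}
 \biggl[1-\frac{(stEE_r-M^2)\Lambda_{st}}{2pr}\biggr]\;,
 \label{const}
\end{align}
where $st$ denotes the product of the signs.

As a special case, $4g^2\Nc C_F\,\F(\tau;\mu,\mu)$ with $\km\to0$ is the
massive NLO correlator at a quark chemical potential $\mu$.

\subsection{Gradient coefficients}
\label{ss:grad}

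Let $P'\equiv P-Q$, $\Delta\equiv\Delta_P$, $\Delta'\equiv\Delta_{P'}$, and
define the bilinear forms
$\langle A,B\rangle_{\rm B}\equiv\frac23{\bf a}\cdot{\bf b}$ and
$\langle A,B\rangle_{\rm E}\equiv a_0b_0+\frac13{\bf a}\cdot{\bf b}$ on
four-vectors. Appendix~C shows that, for ${\rm X}={\rm E},{\rm B}$,
\begin{align}
 W_{\rm X}(\tau)&=-2\Nc T\sum_{q\neq0}e^{-iq\tau}S_{\rm X}(q)\;,\label{WX}\\
 S_{\rm X}(q)&=8\,\Tint{P}\biggl\{
 \frac{4(2M^2+P\cdot P')\langle P,P\rangle_{\rm X}}{\Delta^4\Delta'}
 -\frac{4\langle P,P'\rangle_{\rm X}}{\Delta^3\Delta'}
 +\frac{\langle P,P'\rangle_{\rm X}-P\cdot P'}{\Delta^2\Delta'^2}
 +\delta_{\rm XE}\frac{\partial\,\Xi}{\partial p_0}\biggr\}\;,\label{SX}\\
 \Xi&\equiv\frac1{\Delta'}\biggl[2p_0(2M^2+P\cdot P')
 \Bigl(\frac1{\Delta^3}-\frac{2p^2}{3\Delta^4}\Bigr)
 -p_0'\Bigl(\frac3{2\Delta^2}-\frac{2p^2}{3\Delta^3}\Bigr)\biggr]\;.
\end{align}
The sum-integral is fermionic, without chemical potential, and is finite in
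$D=4$ for all $M\ge0$. At large $q$ the terms of order $1/q$ are odd in $p_0$
and drop out. Thus $S_{\rm X}$ decreases as $1/q^2$ up to logarithms, and the
series in eq.~\eqref{WX} converges absolutely.

\subsection{Crosschecks}

\begin{itemize}

\item
At $\mu_1=\mu_2=0$, $-\F_{\rm real}$ equals the three-particle terms in
eq.~(B.1) of ref.~\cite{BL}. After partial integrations, the thermal parts of
$-\F_{\rm virt}$ reproduce the $\nB$ and $\nF$ terms of eq.~(4.4) there, and
eq.~\eqref{const} reproduces the difference of eqs.~(4.1) and (4.5). For
$p\ll M$, eq.~\eqref{Z0} multiplies the LO pair term by the known threshold
factor $1+\alpha_sC_F[\pi E/(2p)-4/\pi]$~\cite{KS}.

\item
The Bose-enhanced singularities of eqs.~\eqref{real}, \eqref{virt} and
\eqref{const} add up to eq.~\eqref{zero}, for all $M$ and $\tau$
(appendix~D). This tests the dependence on $\nu$, and confirms the coefficient
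of the $\rmO(g^3)$ term directly from the 2-loop graphs.

\item
For $T\to0$ and $\mu_1=\mu_2=\mu>M$, Lorentz invariance requires the constant
part of $\beta G_{ii}$ to be $3n/\mu$, where $n$ is the quark density
(cf.\ ref.~\cite{BC}). With $\sigma=\sige+\sigo$, the first row of
eq.~\eqref{const} becomes $\frac T4\int_p\nF'\,(3\sigma-p\,\partial_p\sigma)/E^2$.
The term $3\sigma$ is the required correction to $3n/\mu$. The derivative
cancels against the second row, by virtue of
$\partial\Lambda_+/\partial E_r=2p/[r(E-E_r)]$ and its counterpart with
$p\leftrightarrow r$.

\item
For $M\gg T$ the constant part describes a single static quark. The finite
part of $\sigo$ tends to $-M\nu/(2\pi^2)$ and dominates eq.~\eqref{const}. The
constant parts then satisfy $W_2/W_1\to4\Nc/(4\pi)^2$, and
$1+g^2(\zeta+4\Nc)/(4\pi)^2$ is exactly the matching coefficient of the
Polyakov loop, eq.~(18) of ref.~\cite{berwein}.

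\item
Let $I_n$ be the sum-integral of $\Delta^{-n}$. At $q=0$, eq.~\eqref{SX} gives
$S_{\rm B}=16M^2I_4-\frac{16}{3}I_3$ and
$S_{\rm E}=64M^4I_5-16M^2I_4-\frac{16}{3}I_3$. Since
$\tilde G_{\rm V}(0)=\tilde G_{00}(0)$, these must be the second
$\mu$-derivatives of the quark loops in $\Pi'_{\rm T}$ and $\Pi'_{\rm E}$.
Applying $-\partial_{p_0}^2$ to the respective integrands, $2/(3\Delta^2)$ and
$1/\Delta^2-4p_0^2/(3\Delta^3)$, confirms this.

\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for the transport peak}
\label{se:transport}

In ref.~\cite{BL} the transport peak was given a finite width, with its area
fixed to the NLO value of the constant term. For $M\gg T$,
eqs.~\eqref{const} and \eqref{g3} show that the LO area is multiplied by
\begin{equation}
 1-\frac{g^2C_FT}{12M}+\frac{g^2C_F\,\mE}{8\pi T}+\ldots\;.
 \label{area}
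\end{equation}
In this limit the $\rmO(g^3)$ term is the familiar screening energy of a
static charge~\cite{pol}. It has the opposite sign to the NLO term, and exceeds
it once $M>2\pi T^2/(3\mE)$. The correction to the pair term in
eq.~\eqref{W1} is suppressed by a further Boltzmann factor, because the pair is
a colour singlet. The effect can therefore not be absorbed into a change of $M$.

For orientation, take $\Nc=3$, $g^2=2.5$ and $\mE=gT$. At $M=3.5\,T$ the two
corrections in eq.~\eqref{area} are about $-8\%$ and $+21\%$. For massless
quarks eq.~\eqref{mid} is about $2.4\%$, which exceeds the uncertainty quoted
in ref.~\cite{ding1}. These numbers only indicate magnitudes, since the higher
terms in eq.~\eqref{main} are not small at such a coupling.

The shape matters as well. Broadening the peak at fixed area changes
$G_{ii}(\tau)$ by a convex function of zero mean. By sec.~\ref{se:qual}, the
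$\rmO(g^3)$ term is a concave function of zero mean. The two effects thus
oppose each other, and omitting the latter tends to hide part of the width.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{se:concl}

We have determined the terms of $\rmO(g^3)$, $\rmO(g^4\ln g)$, $\rmO(g^5)$ and
$\rmO(g^6\ln g)$ of the thermal vector current correlator, for general $M/T$
and $\tau T$. The result is eq.~\eqref{main}, with coefficients from
eqs.~\eqref{var}, \eqref{W1}, \eqref{W2} and \eqref{WX}.

The expansion is now complete up to $\rmO(g^4\ln g)$, and eq.~\eqref{g3} is
simple enough to be added to any analysis based on the NLO correlator. The
terms of $\rmO(g^5)$ and $\rmO(g^6\ln g)$ are complete too, but they reduce the
formal error only once $H(\tau)$ is known. This requires an unresummed 3-loop
computation, after which the error would drop to $\rmO(g^6)$. Alternatively,
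since $H/T^3$ depends only on $M/T$, $\tau T$ and $\bar\mu/T$, it might be
estimated from simulations at several high temperatures.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Matsubara sums}

At fixed spatial momenta and $q\neq0$, we carry out the sums in
eq.~\eqref{wick} by residues, and use periodicity to remove $q$ from the
distribution functions. This gives a rational function
$\tilde\F_{\rm rat}(q)$. Its poles produce exponentials in $\tau$, and
polynomial terms do not contribute for $0<\tau<\beta$. The true zero mode
vanishes by eq.~\eqref{ward}, so there is in addition the constant
$\F_{\rm const}=-T\tilde\F_{\rm rat}(0)$.

\subsection*{Three-particle poles}

For $0<\tau<\beta$ a quark denominator corresponds to
$\sum_{x=\pm E}\fF(x\mp\mu)e^{-x\tau}/(2x)$, where the sign of $\mu$ depends on
the direction of the line. A gluon has $\fB$ in place of $\fF$. The poles at
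$Q^2=-\omega^2$ come from $a'=b=\kappa=0$ and, in the vertex graph, from an
equal mirror cut. On this cut $a=-X_1\equiv-\omega(\omega-2x)$,
$b'=-X_2\equiv-\omega(\omega-2y)$ and $2K\cdot Q=a+b'$. In $D=4$ the
coefficient of $1/(\kappa a'b)$ in eq.~\eqref{wick} is
\begin{equation}
 \frac{4M^2u}{a^2}-\frac{8M^2+4b'}{a}
 +\frac{4(a+b')(Q^2-M^2)+16M^4-4Q^4}{ab'}\;.
\end{equation}
Symmetrized in $x\leftrightarrow y$, it becomes
\begin{equation}
 -2\biggl\{\frac{X_1}{X_2}+\frac{X_2}{X_1}+2(\omega^2+2M^2)
 \biggl[\frac{\omega^2-X_1-X_2}{X_1X_2}
 -M^2\Bigl(\frac1{X_1}+\frac1{X_2}\Bigr)^2\biggr]\biggr\}=-8\mathcal{R}\;,
\end{equation}
where we used $X_1+X_2=2\omega w$ and $X_1X_2=\omega^2\Gamma$. Multiplying by
the three propagators gives eq.~\eqref{real}.

\subsection*{Two-particle poles}

These arise from $a=a'=0$, where $P$ and $P-Q$ have energies $x=\pm E$ and
$-x$, and $Q^2=-4E^2$. The vertex graph has a second cut, $b=b'=0$. The two
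cuts are singular at $r=p$ but their sum is not, and with a common principal
value they contribute equally. With $z$ the energy of $P$, so that
$a=E^2-z^2$, define
\begin{align}
 \sigma(z)&\equiv\Tint{R}\Bigl[\frac\eta\kappa-\frac\eta b
 +\frac{4M^2}{\kappa b}\Bigr]+\delta_M\;,\\
 v&\equiv\Tint{R}\Bigl[-\frac{8M^2+\eta^2(b'-b)}{\kappa b}
 +\frac{2\mathcal{N}}{\kappa bb'}\Bigr]_{a=a'=0}-2\delta_M\;.\label{vdef}
\end{align}
The relevant terms of eq.~\eqref{wick} are $u\sigma/(a^2a')+v/(aa')$. Their
residues give
\begin{equation}
 \F_{\rm virt}=\int_p\sum_{x=\pm E}\biggl\{\frac1{2x}\,\partial_z
 \Bigl[\sigma(z)\Bigl(2+\frac{4M^2}{(z+x)^2}\Bigr)d(z)\Bigr]
 -\frac{v\,d(z)}{4E^2}\biggr\}_{z=x}\;,
\end{equation}
where $d(z)\equiv\fF(z-\mu_1)\fF(x+\mu_1)e^{-(z+x)\tau}$. On $d$, the
derivative $\partial_z$ at $z=x$ equals $\frac12(\partial_x-\partial_{\mu_1})$
acting on $d(x)$. Moreover $d(x)$ is even in $\mu_1$, and
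$\sum_xd(x)=\D(\tau;\mu_1)$. Writing $\sigma(\pm E)=\sige\pm\sigo$ and keeping
the part even in the chemical potentials, we get eq.~\eqref{virt} with
\begin{equation}
 Z_0+Z_{\rm B}+Z_{\rm F}=\frac{h\,\sigma'}{2E}-\frac{M^2\sige}{2E^4}
 -\frac{v}{4E^2}\;.
 \label{Zdef}
\end{equation}
Here $\sigma'=\partial_z\sigma$ and $v$ stand for their even parts at $z=x=E$.

The sum over $R$ is a sum over single cuts. With $c$ the cosine of the
relevant angle, the weights and kinematics are
\begin{align}
 \kappa=0:&\quad\int_k\sum_{w=\pm k}\frac{1}{4w}\coth\frac{w-\nu}{2T}\;,&
 b&=2w(x-pc)\;,& b'&=-2w(x+pc)\;,\label{cutB}\\
 b=0:&\quad\int_r\sum_{y=\pm E_r}\frac{1}{4y}\tanh\frac{y-\mu_2}{2T}\;,&
 \kappa&=2(xy-prc-M^2)\;,& b'&=4x(y-x)\;.\label{cutF}
\end{align}
The cut $b'=0$ follows from the second row by $x\to-x$ and
$b\leftrightarrow b'$. For $\sigma'$ we need $\partial_zb=2(w-x)$ in the first
row and $\partial_z\kappa=2(y-x)$ in the second. At $x=E$ the angular averages
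are
\begin{equation}
 \Bigl\langle\frac1{E-pc}\Bigr\rangle=\frac L{2p}\;,\quad
 \Bigl\langle\frac1{(E-pc)^2}\Bigr\rangle=\frac1{M^2}\;,\quad
 \Bigl\langle\frac1\kappa\Bigr\rangle=\frac{\Lambda_\pm}{4pr}\;,\quad
 \Bigl\langle\frac1{\kappa^2}\Bigr\rangle=\frac1{4M^2(E-y)^2}\;.
\end{equation}
In the quark cuts we have let $\km\to0$. Their most singular terms are odd in
${\bf k}$, so that this leaves a principal value at $r=p$. The thermal parts
are then eqs.~\eqref{sige}, \eqref{sigo} and
\begin{align}
 \sigma'_T={}&2E\biggl[\int_k\frac{\nB^+}{k^3}
 +\mathbb{P}\!\int_r\frac{\nF^+}{E_r(r^2-p^2)}\biggr]\;,\\
 v_T={}&\int_k\frac{\nB^+}{k}\biggl[\frac{4EL}{p}-4
 +\frac{2(4E^4-M^4)L}{k^2pE}\biggr]
 -\mathbb{P}\!\int_r\frac{\nF^+}{E_r}\sum_{y=\pm E_r}
 \biggl\{2+\frac{2(3E^2+M^2)}{E(y-E)}\nonumber\\
 &\qquad-\frac{\Lambda_\pm}{pr}\biggl[2(M^2+E^2+Ey)
 +\frac{4E^4-M^4}{E(y-E)}\biggr]\biggr\}\;.
\end{align}
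Inserted into eq.~\eqref{Zdef}, they yield eqs.~\eqref{ZB} and \eqref{ZF}.

\subsection*{Constant term}

Poles that merge as $q\to0$ carry the same distribution function in
$\tilde\F_{\rm rat}$. Their residues combine into a contour integral that is
regular at $q=0$. We may therefore set $q=0$ in the integrand, provided that
the occupation numbers are not differentiated. For the spatial correlator, the
integrand at $q=0$ is $-(\nabla_{\bf p}+\nabla_{\bf r})^2$ acting on that of
the exchange free energy~\cite{kapusta},
\begin{equation}
 \Omega_2=-g^2\Nc C_F\,\Tint{P,R}\Bigl[\frac\eta{\kappa a}
 +\frac\eta{\kappa b}-\frac\eta{ab}+\frac{4M^2}{\kappa ab}\Bigr]
 +\mbox{counterterm}\;.
\end{equation}
A partial integration at fixed ${\bf k}$ moves both gradients onto the
occupation numbers $n_{1s}=\nF(E-s\mu_1)$ and $n_{2t}=\nF(E_r-t\mu_2)$. In
units of $g^2\Nc C_F$,
\begin{equation}
 \frac{\delta\Omega_2}{\delta n_{1s}}=\frac{\sigma(sE)}{2E}\;,\qquad
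 \frac{\delta^2\Omega_2}{\delta n_{1s}\,\delta n_{2t}}
 =\frac{2-4M^2/\kappa}{4EE_r}\;,\qquad
 \kappa=2(stEE_r-{\bf p}\cdot{\bf r}-M^2)\;.
\end{equation}

One further term remains. The double pole $1/a^2$ differentiates an occupation
number already at $q\ne0$. This term is the LO constant,
$2\Nc T\sum_s\int_pn_{1s}h/E$, with
$n_{1s}\to n_{1s}'\,g^2C_F\,\sigma(sE)/(2E)$. Altogether,
\begin{equation}
 \F_{\rm const}=\frac T4\biggl\{\sum_s\int_p\frac{\sigma(sE)}{E}
 \Bigl[\nabla^2n_{1s}+\frac{h\,n_{1s}'}{E}\Bigr]
 +\sum_{s,t}\int_{p,r}\nabla n_{1s}\cdot\nabla n_{2t}\,
 \frac{1-2M^2/\kappa}{EE_r}\biggr\}\;.
\end{equation}
With $\nabla^2n=p^2n''/E^2+hn'/E$ and
$\langle{\bf p}\cdot{\bf r}/\kappa\rangle
=-\frac12+(stEE_r-M^2)\Lambda_{st}/(4pr)$, this is eq.~\eqref{const}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalization of the vacuum part}

Let $A$, $B_0$, $B_Q$ and $\mathcal{T}$ be the on-shell vacuum integrals of
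$1/b$, $1/(\kappa b)$, $1/(bb')$ and $1/(\kappa bb')$, with principal values
implied. With $1/\hat\epsilon\equiv1/\epsilon+\ln(\bar\mu^2/M^2)$,
\begin{equation}
 (4\pi)^2\{A,\,B_0,\,B_Q\}=\Bigl\{-M^2\Bigl(\frac1{\hat\epsilon}+1\Bigr),\;
 \frac1{\hat\epsilon}+2,\;\frac1{\hat\epsilon}+2-\frac{pL}{E}\Bigr\}\;.
\end{equation}
The pole mass corresponds to $\delta_M=\eta A-4M^2B_0$, which removes the
vacuum part of $\sigma(\pm E)$. Lorentz invariance gives
$\int K\cdot Q/(\kappa b)=-Q^2A/(4M^2)$ and
$\int\kappa/(bb')=A-(2M^2+Q^2/2)B_Q$. Eq.~\eqref{vdef} thus becomes
\begin{align}
 v_0&=(4\eta Q^2-8M^2)B_0+\frac{\eta^2Q^2A}{2M^2}
 +\bigl[8M^2-\eta(7-D)Q^2\bigr]B_Q+4(4M^4-Q^4)\mathcal{T}\nonumber\\
 &=-\frac{(3E^2+M^2)\,pL}{2\pi^2E}-16(4E^4-M^4)\,\mathcal{T}\;,
 \label{v0}
\end{align}
and the poles have cancelled. Only $\sigma_0'$ and $\mathcal{T}$ are sensitive
to $\km$.

With an auxiliary gluon mass $\lambda\ll\km$, Feynman parameters give
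$\sigma_0'/(2E)=[\ln(M/\lambda)-1]/(4\pi^2)$. From this we subtract the range
$k<\km$. With $\omega_k^2=k^2+\lambda^2$, it contributes
\begin{equation}
 \frac{M^2}{4\pi^2}\int_0^{\km}\!\frac{{\rm d}k\,k^2}
 {\omega_k(E^2\omega_k^2-p^2k^2)}
 =\frac1{4\pi^2}\Bigl[\ln\frac{2\km}{\lambda}-\frac{EL}{2p}\Bigr]\;,
\end{equation}
so that
\begin{equation}
 \frac{\sigma_0'}{2E}=\frac1{4\pi^2}
 \Bigl[\frac{EL}{2p}-1-\ln\frac{2\km}{M}\Bigr]\;.
 \label{s0}
\end{equation}

For $\mathcal{T}$ we use eqs.~\eqref{cutB}, \eqref{cutF} at $T=0$. Each cut
diverges only logarithmically, so we may impose a common upper limit
$Me^\Phi/2$ on $k$ and $r$:
\begin{equation}
 32\pi^2pE\,\mathcal{T}=L\Bigl(\ln\frac{2\km}{M}-\Phi\Bigr)
 +\frac{J_++J_-}{2}\;,\qquad
 J_\pm\equiv\mathbb{P}\!\int\frac{{\rm d}E_r\,\Lambda_\pm}{\pm E_r-E}\;.
\end{equation}
Set $E=M\cosh\theta$, so that $L=2\theta$, and $E_r=M\cosh\varphi$. Let
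$U_{1,2}=\ln|2\sinh\frac{\varphi\pm\theta}{2}|$ for $J_+$, and the same with
$\cosh$ for $J_-$. Then, for $\Phi\to\infty$,
\begin{equation}
 J_\pm=2\,\mathbb{P}\!\int_0^\Phi(U_1-U_2)\,{\rm d}(U_1+U_2)
 =\theta\Phi+2K_\pm\;,\qquad
 K_\pm\equiv\mathbb{P}\!\int_{-\Phi}^{\Phi}U_1\,{\rm d}U_2\;.
\end{equation}
Shifting $\varphi\to\varphi+\theta$ and differentiating leaves elementary
integrals, with the result
${\rm d}K_\pm/{\rm d}\theta=\Phi/2-2\theta\coth\theta$. As $\theta\to0^+$ we
have $K_-\to0$ and
$K_+\to\int_0^\infty\frac{{\rm d}t}{t}\ln|\frac{t+1}{t-1}|=\frac{\pi^2}{2}$.
Therefore
\begin{equation}
 \mathcal{T}=\frac1{32\pi^2pE}\Bigl[L\ln\frac{2\km}{M}+\frac{\pi^2}{2}
 -4\int_0^{L/2}\!{\rm d}t\;t\coth t\Bigr]\;.
 \label{tri}
\end{equation}
Eqs.~\eqref{v0}, \eqref{s0} and \eqref{tri}, inserted into eq.~\eqref{Zdef},
give eq.~\eqref{Z0}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
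\section{Gradient expansion}

For $W_{\rm E}$ and $W_{\rm B}$ it is enough to consider one colour in a static
Abelian field of unit charge. The kinetic momenta satisfy
$[\hat P_\mu,\hat P_\nu]=iF_{\mu\nu}$. With Euclidean Dirac matrices and
$\Sigma\equiv\frac i2F_{\mu\nu}\gamma_\mu\gamma_\nu$, the propagator is
\begin{equation}
 \mathcal{S}=\tfrac12\bigl\{M-i\gamma_\mu\hat P_\mu\,,\,
 (\hat P^2+M^2+\Sigma)^{-1}\bigr\}\;.
\end{equation}
We represent operators by their Wigner transforms, written as functions of
${\bf x}$ and the kinetic momentum $P$. The trace of a product of two operators
is the phase space integral of the product of their transforms. By rotational
invariance we may replace $\partial_i\partial_jA_0\to\delta_{ij}\varrho/3$,
where $\varrho\equiv\nabla^2A_0$. To the order needed, the Moyal product gives
\begin{align}
 [\hat P_\mu,X]&\to-i(\partial_{x_\mu}-F_{\mu\nu}\partial_{P_\nu})X\;,\qquad
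 \tfrac12\{\hat P_\mu,X\}\to P_\mu X
 +\delta_{\mu0}\frac{\varrho}{24}\nabla_{\bf p}^2X\;,\\
 \tfrac12\{\hat P^2,X\}&\to\Bigl[P^2
 -\tfrac14F_{\mu\nu}F_{\mu\rho}\partial_{P_\nu}\partial_{P_\rho}
 +\frac{\varrho}{12}\,p_0\nabla_{\bf p}^2
 +\frac\varrho4\,\partial_{p_0}\Bigr]X\;.
\end{align}
We invert $\hat P^2+M^2$ with the last rule and expand in $\Sigma$, noting that
the unit-matrix part of $\Sigma^2$ is $\frac12F_{\mu\nu}F_{\mu\nu}$. This yields
\begin{align}
 \mathcal{S}&=M\,U-i\gamma_\sigma V_\sigma
 -\frac{\gamma_{\rho\mu\nu}P_\rho F_{\mu\nu}}{2\Delta^2}+\ldots\;,\\
 U&=\frac1\Delta+\frac{2F_{\mu\nu}F_{\mu\rho}P_\nu P_\rho}{\Delta^4}
 +\varrho\,p_0\Bigl(\frac1{\Delta^3}-\frac{2p^2}{3\Delta^4}\Bigr)\;,\\
 V_\sigma&=P_\sigma U-\frac{2F_{\mu\sigma}F_{\mu\nu}P_\nu}{\Delta^3}
 -\delta_{\sigma0}\,\varrho\Bigl(\frac3{4\Delta^2}-\frac{p^2}{3\Delta^3}\Bigr)\;,
\end{align}
where $\gamma_{\rho\mu\nu}$ is antisymmetrized. The omitted tensor part drops
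out because $\gamma_\mu\gamma_{\rho\sigma}\gamma_\mu=0$ in $D=4$. The
pseudoscalar part contributes only at fourth order. With primes referring to
$P'$,
\begin{equation}
 -\tilde G_{\rm V}=\Tint{P}{\rm tr}\,[\gamma_\mu\mathcal{S}\gamma_\mu\mathcal{S}']
 =4\,\Tint{P}\biggl\{4M^2UU'+2V\cdot V'
 +\frac{F_{\mu\nu}F_{\mu\rho}(2P_\nu P'_\rho-\delta_{\nu\rho}P\cdot P')}
 {\Delta^2\Delta'^2}\biggr\}\;.
\end{equation}
After angular averaging, $F_{\mu\nu}F_{\mu\rho}P_\nu P'_\rho\to
(\nabla A_0)^2\langle P,P'\rangle_{\rm E}
+\frac12F_{ij}^2\langle P,P'\rangle_{\rm B}$. This gives the first three terms
of eq.~\eqref{SX}. The terms linear in $\varrho$ amount to $8\varrho\,\Xi$.
They depend on $A_0$ through $p_0=p_n-A_0$, where $p_n$ is the Matsubara
frequency. A partial integration in ${\bf x}$ turns them into
$8(\nabla A_0)^2\,\partial\Xi/\partial p_0$. Summing over colours and using
eqs.~\eqref{ward} and \eqref{op}, we arrive at eq.~\eqref{WX}.

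%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Check of the zero-mode contribution}

Combine $w=\pm k$ into one integral over the real axis. The gluon zero mode
then appears as a pole $T\rho/(w-\nu)$ of the integrand, and
eq.~\eqref{zero} requires $\rho=-\nu W_1/(32\pi^2\Nc)$, up to terms cubic in
the chemical potentials.

In the part of eq.~\eqref{real} with $x,y>0$, use the variables $E=\omega/2$
and $t=(x-y)/w$, with $t^2<1-M^2/[E(E-w)]$. The measure, including $1/(xyw)$,
becomes $w\,{\rm d}w\,{\rm d}E\,{\rm d}t/(8\pi^4)$. At $w=\nu$, and together
with $x,y<0$, the Fermi factors combine into $\D(\tau;\mu_0+\nu t/2)$, where
$\mu_0\equiv(\mu_1+\mu_2)/2$. The $t$-integral is elementary. In
eq.~\eqref{virt} we integrate the term with $\partial_E$ by parts. With
$\Psi\equiv(E^2-M^2/2)L-pE$ and $\D\equiv\D(\tau;\mu_0)$, we find
\begin{align}
 8\pi^4\rho_{\rm real}&=\int_M^\infty\!{\rm d}E\,\Bigl\{\frac{h\Psi}{\nu}
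 +\nu\Bigl(\frac{hE}{2p}-\frac pE+L\Bigr)
 +\frac{\nu h}{8}\bigl(\Psi+M^2L-2pE\bigr)\partial_{\mu_0}^2\Bigr\}\D\;,\\
 8\pi^4\rho_{\rm virt}&=-\int_M^\infty\!{\rm d}E\,\Bigl\{\frac{h\Psi}{\nu}
 +\nu\Bigl(\frac{3M^2}{2pE}+L\Bigr)
 +\frac{\nu h}{8}\bigl(\Psi+M^2L\bigr)\partial_{\mu_0}^2\Bigr\}\D\;.
\end{align}
Thus $\rho_{\rm real}+\rho_{\rm virt}
=-\frac{\nu}{16\pi^2}\int_ph\,\partial_{\mu_0}^2\D$, which matches the first
term of eq.~\eqref{W1}.

The part of eq.~\eqref{real} with $xy<0$ and eq.~\eqref{const} together give
\begin{equation}
 \frac{\nu T}{4\pi^2}\int_p\biggl\{\Bigl[\frac1{E^2}-\frac{2M^2}{E^4}
 +\frac{M^2L}{pE^3}\Bigr]\nF'
 -\frac{M^2L}{4p}\Bigl[\frac{2h\,\nF''}{E^2}+\frac{p^2\nF'''}{E^3}\Bigr]\biggr\}
 =\frac{\nu T}{8\pi^2}\int_p\frac{p^2\nF'''}{E^2}\;,
\end{equation}
where we integrated by parts with ${\rm d}L/{\rm d}E=2/p$. This matches the
second term of eq.~\eqref{W1}.

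%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
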